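\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\Im}{{\rm Im}}
\newcommand{\ovl}{\overline}
\newcommand{\Gm}{\mathbb{G}_m}

\title[Overgroups of regular unipotent elements]
{Overgroups of regular unipotent elements:\\ a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H \subseteq G$ be reductive algebraic groups, not necessarily connected, such that some regular unipotent element of $G$ lies in $H$. Bate, Martin and R\"ohrle showed that $H^0$ is $G$-completely reducible and that, under natural hypotheses, $H$ is $G$-irreducible. We give a simpler proof of their theorem. Irreducibility comes from evaluating one determinant on one cocharacter, and complete reducibility then follows from Smith's fixed point theorem. No geometric invariant theory is needed.
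\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A regular unipotent element of a reductive algebraic group $G$ has few reductive overgroups. For simple $G$, the maximal ones of positive dimension are known from work of Suprunenko \cite{suprunenko} and Saxl--Seitz \cite{saxl-seitz}. Testerman and Zalesski \cite[Thm.~1.2]{TZ} proved that, for connected $G$, a connected reductive overgroup lies in no proper parabolic subgroup. Malle and Testerman \cite[Thm.~1]{MT} reached the same conclusion for non-connected reductive overgroups in simple $G$, provided that the identity component is not a torus. Both proofs go through the Dynkin types one at a time.

Bate, Martin and R\"ohrle found a uniform argument, which gives the following more general theorem \cite[Thm.~1.1]{BMR:regular}. The terminology is recalled in Section~\ref{sec:prelims}.

\begin{thm}
\label{thm:main}
Let $G$ be a reductive group and let $H$ be a reductive subgroup containing a regular unipotent element of $G$. Neither group is assumed to be connected.
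\begin{itemize}
\item[(i)] $H^0$ is $G$-completely reducible.
\item[(ii)] Assume that there is no simple factor of $G^0$ in which the projection of $H^0$ is a torus. Then the only parabolic subgroup of $G^0$ normalized by $H$ is $G^0$ itself.
\item[(iii)] Assume in addition that $G = HG^0$. Then $H$ is $G$-irreducible.
\end{itemize}
\end{thm}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}, in full generality. Let $u \in H$ be regular unipotent in $G$, and let $P$ be a parabolic subgroup of $G^0$ normalized by $H$. For a suitable choice of positive system in $H^0$, the sum $\lambda$ of the positive coroots of $H^0$ has only non-negative weights on $\Lie(R_u(P))$. These weights add up to zero, because a determinant is trivial on commutators. So they all vanish, and parts (ii) and (iii) follow.

For part (i), we may set aside the simple factors in which $H^0$ projects to a torus. Then $u$ acts without fixed points on the complex of proper parabolic subgroups containing $H^0$. This action has prime power order, so by Smith's theorem the complex is not contractible. By a criterion of Serre, this means that $H^0$ is completely reducible.

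\begin{rems}
\label{rem:main}
(i). The starting point is taken from \cite{BMR:regular}: one finds a cocharacter $\lambda$ of $H$ with $u \in P_\lambda$, and uses the theorem of Steinberg and Spaltenstein that $u$ normalizes only one Borel subgroup. The two proofs differ in how $\lambda$ is found and in what is done with it.

(ii). The proof in \cite{BMR:regular} first shows that $u$ is regular in $H$, and obtains $\lambda$ from Martin's theorem that normalizers of parabolic subgroups are R-parabolic \cite[Prop.~5.4]{martin}. It then produces a second regular unipotent element in $P_{-\lambda}$ by comparing numbers of components, and studies the group generated by two opposite unipotent radicals. Part (i) further requires the Clifford theorem for complete reducibility and a reduction to centralizers of tori \cite[Thm.~3.10, Cor.~3.22]{BMR}, together with the optimal parabolic subgroups of \cite{GIT}, which rest on Kempf's instability theory \cite{kempf}. We use none of these steps. Apart from the basic structure theory of reductive groups, we quote only four classical results, namely Theorems~\ref{thm:steinberg}, \ref{thm:spaltenstein}, \ref{thm:serre} and \ref{thm:smith}. The first two are also used in \cite{BMR:regular}, and the last two are needed only for part (i).
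\end{rems}

The determinant argument is given in Section~\ref{sec:key}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. In Section~\ref{sec:complements} we point out that the same argument covers finite groups of Lie type.

\section{Preliminaries}
\label{sec:prelims}

All algebraic groups are linear and defined over an algebraically closed field of characteristic $p \geq 0$, and subgroups are closed. We write $K^0$ for the identity component of a group $K$ and $R_u(K)$ for its unipotent radical. We call $K$ \emph{reductive} if $R_u(K) = 1$, whether or not $K$ is connected.

Let $G$ be reductive, and let $G_1, \dots, G_r$ be the simple factors of $G^0$. The adjoint group of $G^0$ is a direct product $\ovl G = \ovl G_1 \times \dots \times \ovl G_r$. We denote the natural map by $\pi \colon G^0 \to \ovl G$ and its components by $\pi_i \colon G^0 \to \ovl G_i$. The \emph{projection} of a subgroup to the $i$th simple factor is its image under $\pi_i$. (Whether a connected subgroup projects to a torus does not depend on the isogeny type chosen for the target.) The parabolic subgroups of $G^0$ and their Levi subgroups are the preimages under $\pi$ of those of $\ovl G$.

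\subsection{Regular unipotent elements}
If a connected component of $G$ contains unipotent elements, then one $G^0$-conjugacy class is dense among them \cite[I.4.8]{spaltenstein}. The members of such classes are the \emph{regular unipotent} elements of $G$. The only property of them that we need is given by the second of the following two results.

\begin{thm}[{Steinberg \cite[Thm.~7.2]{steinberg:end}}]
\label{thm:steinberg}
Every automorphism of a linear algebraic group stabilizes some Borel subgroup.
\end{thm}

\begin{thm}[{Steinberg \cite[Sec.~3.7, Thm.~1]{steinberg:conjugacy}, Spaltenstein \cite[Prop.~II.10.2]{spaltenstein}}]
\label{thm:spaltenstein}
A unipotent element of $G$ is regular if and only if it normalizes exactly one Borel subgroup of $G^0$.
\end{thm}

\subsection{Cocharacters and R-parabolic subgroups}
\label{sec:cochar}
For a cocharacter $\lambda \colon \Gm \to G$, put
\[
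P_\lambda = \{ g \in G \mid \lim_{t \to 0} \lambda(t) g \lambda(t)^{-1} \text{ exists} \}, \qquad L_\lambda = C_G(\Im(\lambda)) \subseteq P_\lambda .
\]
The groups $P_\lambda$ are the \emph{R-parabolic subgroups} of $G$, and the \emph{R-Levi subgroups} of $P_\lambda$ are the $L_\mu$ with $P_\mu = P_\lambda$; see \cite[Sec.~6]{BMR}. For connected $G$ these are the usual parabolic and Levi subgroups. In general, $P_\lambda^0$ is a parabolic subgroup of $G^0$ with Levi subgroup $L_\lambda^0$. If $T$ is a maximal torus containing $\Im(\lambda)$, then the root group of a root $\alpha$ lies in $P_\lambda$ exactly when $\langle \lambda, \alpha \rangle \geq 0$, and conjugation by $\lambda(t)$ contracts it to $1$ as $t \to 0$ when $\langle \lambda, \alpha \rangle > 0$ \cite[Sec.~8.4]{springer}.

A subgroup $K$ of $G$ is \emph{$G$-irreducible} if it lies in no proper R-parabolic subgroup. It is \emph{$G$-completely reducible} if every R-parabolic subgroup containing $K$ has an R-Levi subgroup containing $K$. A $G^0$-completely reducible subgroup of $G^0$ is $G$-completely reducible. Indeed, any Levi subgroup of $P_\lambda^0$ has the form $x L_\lambda^0 x^{-1}$ with $x \in P_\lambda^0$, so it lies in the R-Levi subgroup $x L_\lambda x^{-1}$ of $P_\lambda$.

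\subsection{Complete reducibility and fixed points}
Let $A$ be a connected reductive group. Its spherical building is a finite-dimensional simplicial complex $X$ whose simplices correspond to the proper parabolic subgroups of $A$. For a subgroup $K$ of $A$, the parabolic subgroups containing $K$ form a subcomplex $X^K$.

\begin{thm}[{Serre \cite[Secs.~2, 3]{serre}; see also \cite[Sec.~2]{BMR:tits}}]
\label{thm:serre}
If $K$ is not $A$-completely reducible, then $X^K$ is non-empty and contractible.
\end{thm}

This is the easy half of Serre's criterion. If $K$ lies in $P$ but in no Levi subgroup of $P$, then an interior point $x$ of the simplex of $P$ has no opposite in $X^K$, and one contracts $X^K$ along the geodesics to $x$.

\begin{thm}[{Smith; see \cite[Thm.~VII.10.5]{brown}}]
\label{thm:smith}
A finite group of prime power order acting simplicially on a contractible, finite-dimensional (possibly infinite) simplicial complex fixes a point of its geometric realization.
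\end{thm}

Together these give the following lemma. It is an easy special case of the Centre Conjecture of Tits (cf.\ \cite[Sec.~2.4]{serre}, \cite{BMR:tits}), and we claim no novelty for it. We believe that the use of Smith theory in this setting goes back to Serre's discussion of that conjecture.

\begin{lem}
\label{lem:smith}
Let $\sigma$ be an automorphism of $A$ with $\sigma(K) = K$. Suppose that $\sigma^q$ is conjugation by an element of $K$, where $q$ is $1$ or a prime power. If no proper parabolic subgroup of $A$ containing $K$ is $\sigma$-stable, then $K$ is $A$-completely reducible.
\end{lem}

\begin{proof}
The automorphism $\sigma$ acts on $X^K$, and $\sigma^q$ acts trivially. There is no fixed point, since the simplex having such a point in its interior would be $\sigma$-stable. So $X^K$ is not contractible, by Theorem~\ref{thm:smith}, and Theorem~\ref{thm:serre} gives the result.
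\end{proof}

\section{The determinant argument}
\label{sec:key}

All three parts of Theorem~\ref{thm:main} are consequences of the next result.

\begin{prop}
\label{prop:key}
Let $H \subseteq G$ be reductive groups and let $u \in H$ be a regular unipotent element of $G$. Let $P$ be a parabolic subgroup of $G^0$ which contains $H^0$ and is normalized by $u$. If $G_i \not\subseteq P$, then $\pi_i(H^0)$ is a torus.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:steinberg}, $u$ normalizes a Borel subgroup $B_H$ of $H^0$. Choose a maximal torus $S$ of $B_H$, and let $\lambda \colon \Gm \to S$ be the sum of the positive coroots of $H^0$ with respect to $(B_H, S)$. Then $\Im(\lambda) \subseteq [H^0, H^0]$, and $\lambda$ pairs to $2$ with each simple root of $H^0$. So $\lambda$ contracts $R_u(B_H)$ to $1$, and $B_H \subseteq P_\lambda$. The maximal tori of $B_H$ are conjugate, so $bu$ normalizes $S$ for some $b \in B_H$. As $bu$ also normalizes $H^0$ and $B_H$, it permutes the positive coroots, and so it fixes $\lambda$. Hence $u \in B_H L_\lambda \subseteq P_\lambda$.

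Let $B$ be the unique Borel subgroup of $G^0$ normalized by $u$ (Theorem~\ref{thm:spaltenstein}). The parabolic subgroups $P$ and $P_\lambda^0$ are normalized by $u$, so both contain $B$, by Theorem~\ref{thm:steinberg}. The torus $\Im(\lambda)$ is central in $L_\lambda^0$, so it lies in the solvable radical of $P_\lambda^0$, and hence in $B$. Choose a maximal torus $T$ of $B$ containing $\Im(\lambda)$. Since $B \subseteq P_\lambda$, we have $\langle \lambda, \alpha \rangle \geq 0$ for every positive root $\alpha$ of $G^0$ with respect to $(B,T)$.

Let $\Psi$ be the set of roots of $R_u(P)$. These are positive, as $B \subseteq P$. The character
\[
\chi \colon P \to \Gm, \qquad \chi(x) = \det\big(\Ad(x)|_{\Lie(R_u(P))}\big),
\]
is trivial on $[H^0,H^0]$, and therefore on $\Im(\lambda)$. In other words,
\begin{equation}
\label{eq:sum}
\sum_{\alpha \in \Psi} \langle \lambda, \alpha \rangle = 0 .
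\end{equation}
No term is negative, so every term is zero.

Now suppose $G_i \not\subseteq P$, so that some simple root of $G_i$ belongs to $\Psi$. The highest root $\tilde\alpha$ of $G_i$ involves every simple root of $G_i$ with a positive coefficient. Hence $\tilde\alpha \in \Psi$, and the equality $\langle \lambda, \tilde\alpha \rangle = 0$ forces $\lambda$ to pair to zero with every simple root of $G_i$. Thus $\pi_i \circ \lambda$ is trivial. For $x \in R_u(B_H)$ we get
\[
\pi_i(x) = \lim_{t \to 0} \pi_i\big(\lambda(t) x \lambda(t)^{-1}\big) = 1 .
\]
The $H^0$-conjugates of $R_u(B_H)$ generate $[H^0,H^0]$, so $\pi_i(H^0) = \pi_i(Z(H^0)^0)$ is a torus.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $u \in H$ be a regular unipotent element of $G$.

\begin{proof}[Proof of (ii) and (iii)]
Suppose $H$ normalizes a parabolic subgroup $P$ of $G^0$. Then $H^0 \subseteq N_{G^0}(P) = P$. By Proposition~\ref{prop:key}, $P$ contains every simple factor of $G^0$, so $P = G^0$. This proves (ii). If $H \subseteq P_\mu$ for some cocharacter $\mu$, then $H$ normalizes $P_\mu^0$, so $P_\mu \supseteq HG^0$ by (ii). This proves (iii).
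\end{proof}

\begin{proof}[Proof of (i)]
Write $\ovl G = A \times C$, where $C$ is the product of those $\ovl G_i$ for which $\pi_i(H^0)$ is a torus and $A$ is the product of the others. Let $H_A$ and $H_C$ be the images of $H^0$ in $A$ and $C$. Note that $H_C$ is a torus.

Conjugation by $u$ induces an automorphism $\sigma$ of $\ovl G$. It permutes the simple factors and stabilizes $\pi(H^0)$, so it stabilizes $A$, $C$ and $H_A$. As $u$ is unipotent, its order $q$ in $H/H^0$ is a power of $p$ if $p > 0$, and is $1$ if $p = 0$. On $A$, the automorphism $\sigma^q$ is conjugation by an element of $H_A$. If $Q$ is a $\sigma$-stable parabolic subgroup of $A$ containing $H_A$, then Proposition~\ref{prop:key} applied to $\pi^{-1}(Q \times C)$ shows that $Q = A$. Hence $H_A$ is $A$-completely reducible, by Lemma~\ref{lem:smith}.

Any parabolic subgroup $P$ of $G^0$ containing $H^0$ has the form $\pi^{-1}(Q_A \times Q_C)$, where $Q_A \supseteq H_A$ and $Q_C \supseteq H_C$ are parabolic in $A$ and $C$. We have just seen that $H_A$ lies in a Levi subgroup $L_A$ of $Q_A$, and the torus $H_C$ lies in a Levi subgroup $L_C$ of $Q_C$. So $H^0$ lies in the Levi subgroup $\pi^{-1}(L_A \times L_C)$ of $P$. Thus $H^0$ is $G^0$-completely reducible, and hence $G$-completely reducible (Section~\ref{sec:cochar}).
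\end{proof}

\section{Further discussion}
\label{sec:complements}

We close with two comments on the proof of Proposition~\ref{prop:key}.

\begin{rem}
That proof does not use the unipotence of $u$, but only the fact that $u$ normalizes a single Borel subgroup of $G^0$. So parts (ii) and (iii) of Theorem~\ref{thm:main} hold whenever $H$ contains an element with this property.
\end{rem}

\begin{rem}
The hypothesis $H^0 \subseteq P$ served only to give \eqref{eq:sum}. That equation also holds if $P$ contains an element $n$ which conjugates $\lambda$ to $-\lambda$, because $\chi$ is constant on the conjugacy classes of $P$.

This recovers the result on finite groups of Lie type in \cite[Thm.~1.3]{BMR:regular}. It says that if $H \subseteq G$ are connected reductive groups, $F$ is a Steinberg endomorphism of $G$ stabilizing $H$, and $H$ contains a regular unipotent element $u$ of $G$, then the finite group $H^F$ is $G$-irreducible. We choose $u$ and $n$ as in \cite[Sec.~3]{BMR:regular}. The only Borel subgroup of $H$ containing $u$ is $(B \cap H)^0$, so $u$ is regular in $H$. By the Lang--Steinberg theorem \cite[I.2.7, III.1.19]{springersteinberg}, we may replace $u$ by an $H$-conjugate lying in $H^F$. Then $B_H$ is $F$-stable. By the same theorem we may take $S$ to be $F$-stable, and the longest element of $N_H(S)/S$ has a representative $n \in H^F$. This element conjugates $\lambda$ to $-\lambda$. No $\pi_i(H)$ is a torus, since $\pi_i(u) \neq 1$ by Theorem~\ref{thm:spaltenstein}. So the proof of Proposition~\ref{prop:key} shows that no proper parabolic subgroup of $G$ contains both $u$ and $n$.
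\end{rem}

\end{document}
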